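\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{construction}{\medskip\noindent\textbf{Construction: }}{\medskip}

\newcommand\buchi{B\"uchi}
\newcommand\tight{\mathit{tight}}
\newcommand\dom{\operatorname{dom}}
\newcommand\up{^{\uparrow}}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\Lang{\mathcal L}

\title{Tight \buchi\ Complementation Made Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of complementing a \buchi\ automaton with $n$ states is governed by the number $\tight(n)\approx(0.76\,n)^n$ of tight level rankings.
Schewe proved in 2009 that $O\big(\tight(n+1)\big)$ states suffice, and that the number of transitions per letter can be kept within the same bound.
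His proof, like the later alternatives, analyses the graph of all runs and builds an automaton that works in two phases.
This paper gives a shorter proof that does neither.
A state of our automaton is a single level ranking in which one odd rank is vacant.
The vacancy takes over the work of the cut-point construction, and correctness follows from a monotonicity argument and K\"onig's lemma.
The automaton has at most $\tight(n+1)$ states, with no hidden constant, and every state has at most two successors per letter.
\end{abstract}

\section{Introduction}

\buchi\ complementation matters for two reasons.
It is the hard step in \buchi's decision procedure for monadic second order logic, and it reduces language inclusion, a basic task in verification, to an emptiness test.
For automata on finite words, the optimal construction and its proof fit into a few lines.
For \buchi\ automata, it took almost fifty years to find an essentially optimal construction, and its proof is considerably longer.

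\buchi's original procedure~\cite{Buc62} is doubly exponential.
The blow-up was reduced to $2^{O(n^2)}$ by Sistla, Vardi, and Wolper~\cite{SVW87}, and to $n^{O(n)}$ by Safra~\cite{Saf88}, while Michel~\cite{Mic88} gave a lower bound of $n!$.
Further progress came from ranking the vertices of the run DAG, an approach due to Klarlund~\cite{Kla91} and to Kupferman and Vardi~\cite{KV01}.
Friedgut, Kupferman, and Vardi~\cite{FKV06} observed that these rankings are eventually tight and reached about $(0.96\,n)^n$ states.
Yan~\cite{Yan08} used tight rankings to prove a lower bound of about $(0.76\,n)^n$.

Schewe~\cite{Sch09} removed the remaining exponential factor by checking the even ranks one at a time.
He showed that an automaton with $n$ states and $s$ letters has a complement with $O\big(\tight(n+1)\big)$ states and size $O\big(s\,\tight(n+1)\big)$.
His state bound rests on the rank analysis of~\cite{KV01,FKV06}.
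His size bound takes a second automaton, an induction that compares the runs of the two automata, and an asymptotic comparison of $2^n n!$ with $\tight(n)$.

Other routes to the optimal growth rate have been found since.
Fogarty, Kupferman, Wilke, and Vardi~\cite{FKWV13} prune the run DAG along lexicographically maximal paths, derive a ranking that evolves deterministically, and combine it with Schewe's cut-point construction.
Schewe and Varghese~\cite{SV14} flatten the history trees used in determinization, and Allred and Ultes-Nitsche~\cite{AU18} work with tuples of sets of states.
All these automata wait in a first phase until some structure on the runs has stabilized.
They then switch to a second kind of state, which carries additional markings for the acceptance test.

We prove both of Schewe's bounds with one automaton that has one kind of state.
A state is a level ranking with a \emph{gap}, an odd rank that no state holds.
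The even rank just below the gap receives no new runs, so we can simply watch whether it empties.
If it does, the gap moves on.
If it does not, K\"onig's lemma provides a moment at which the whole rank can be moved into the gap.
Thus the ranking is built up along the way, and we never need to know that the run DAG has a ranking, a tight ranking, or any stable structure.
The state bound is a one-line injection, and the size bound is immediate.

Several ingredients are borrowed.
Updating a ranking to its largest admissible successor is taken from~\cite{Sch09,FKWV13}.
Visiting the even ranks in turn, and counting states by encoding sets as ranks, are ideas of Schewe~\cite{Sch09}, who refines the cut-point construction of Miyano and Hayashi~\cite{MH84}.
Our use of K\"onig's lemma is the one familiar from Safra's proof~\cite{Saf88}.
The choice between watching a set and declaring all of it safe appears, for semi-deterministic automata, in the work of Havlena, Leng\'al, and \v{S}mahl\'ikov\'a~\cite{HLS22}.
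To our knowledge, the gap, the operation that moves ranks into it, and the resulting proof are new.

Section~\ref{sec:prelim} introduces level rankings and recalls the lower bound.
Section~\ref{sec:main} presents the construction, its correctness, and its complexity.
The proof of the upper bounds uses no outside result except K\"onig's lemma.

\section{Preliminaries}
\label{sec:prelim}

\subsection{\buchi\ Automata}

We fix a nondeterministic \buchi\ automaton $\A=(\Sigma,Q,I,\delta,F)$ with $n$ states, initial states $I\subseteq Q$, final states $F\subseteq Q$, and transition function $\delta:Q\times\Sigma\to2^Q$.
A \emph{run} on $\alpha:\omega\to\Sigma$ is a sequence $\rho:\omega\to Q$ with $\rho(0)\in I$ and $\rho(t+1)\in\delta\big(\rho(t),\alpha(t)\big)$ for all $t$.
It is \emph{accepting} if it visits $F$ infinitely often, and $\Lang(\A)$ is the set of words with an accepting run.
The \emph{size} of $\A$ is $\sum_{q\in Q,\,\sigma\in\Sigma}\big(1+|\delta(q,\sigma)|\big)$.

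A \emph{path} on a finite word $w=\sigma_1\ldots\sigma_k$ is a sequence $q_0\ldots q_k$ with $q_i\in\delta(q_{i-1},\sigma_i)$.
It \emph{passes} $F$ if one of $q_1,\ldots,q_k$ is final.
We write $\delta(S,w)$ for the set of end points of the paths on $w$ that start in $S$, and $\delta_F(S,w)$ for the end points of those that also pass $F$.
Finally, $\alpha[t,t')$ denotes $\alpha(t)\ldots\alpha(t'-1)$.

\subsection{Level Rankings}

A \emph{level ranking} is a partial function $f$ from $Q$ to $\omega$.
The values it takes are its \emph{ranks}.
The \emph{weight} of a path that starts in $p\in\dom f$ is $f(p)$, rounded down to an even number if the path passes $F$.
For a finite word $w$, we define the level ranking $f\cdot w$ with domain $\delta(\dom f,w)$ by
\[
(f\cdot w)(q)=\text{the least weight of a path on $w$ from $\dom f$ to $q$.}
\]
Rounding is monotone and idempotent, so $(f\cdot u)\cdot v=f\cdot uv$.
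Every odd rank of $f\cdot w$ is a rank of $f$, and the largest rank cannot grow.
If $q\in\dom f$ and $q'\in\delta(q,\sigma)$, then $(f\cdot\sigma)(q')$ is at most $f(q)$, and it is even if $q'\in F$.

\begin{lemma}
\label{lem:class}
Let $f$ be a level ranking, $r\in\omega$, $C=f^{-1}(r)$, and $L=\{q\mid f(q)<r\}$.
\begin{enumerate}
\item If $r$ is odd, then $(f\cdot w)^{-1}(r)=\big(\delta(C,w)\smallsetminus\delta(L,w)\big)\smallsetminus\delta_F(C,w)$.
\item If $r$ is even and $r+1$ is not a rank of $f$, then $(f\cdot w)^{-1}(r)=\delta(C,w)\smallsetminus\delta(L,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, paths from $L$ weigh less than $r$, and paths from ranks above $r$ weigh more than $r$.
A path from $C$ weighs $r$, unless $r$ is odd and the path passes $F$, in which case it weighs $r-1$.
\end{proof}

\subsection{Tight Level Rankings}

A function from a finite set to $\omega$ is \emph{tight} if its largest value $r$ is odd and it takes all the values $1,3,\ldots,r$.
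We write $\tight(n)$ for the number of tight functions on a set with $n$ elements.

The growth of $\tight(n)$ is needed only to compare the upper and lower bounds.
A tight function is a non-empty sequence of pairs, each consisting of an arbitrary set and a non-empty set.
The exponential generating function is therefore $1/\big(1-e^x(e^x-1)\big)-1$.
Its unique pole of least modulus is the simple pole $\ln\varphi$, where $\varphi$ is the golden ratio.
Hence $\tight(n)\in\Theta\big(n!/(\ln\varphi)^n\big)$, which is about $(0.76\,n)^n$.

\begin{proposition}[after \cite{Yan08}]
\label{prop:lower}
For every $n\geq2$, there is a \buchi\ automaton with $n$ states such that every \buchi\ automaton for its complement language has at least $\tight(n-1)$ states.
\end{proposition}

Yan counts the tight functions with one optimally chosen largest value, whereas~\cite{Sch09} uses the bound with all largest values counted together.
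For completeness, the appendix derives the latter form.
The upper bounds do not depend on it.

\section{Complementation with a Gap}
\label{sec:main}

\subsection{Construction}

Let $m(f)$ be the number of odd ranks of a level ranking $f$.
We call $f$ \emph{almost tight} if none of its ranks exceeds $2m(f)+1$.
Exactly one of the numbers $1,3,\ldots,2m(f)+1$ is then not a rank of $f$.
We call this number the \emph{gap} $g(f)$, and we call
\[
O(f)=f^{-1}\big(g(f)-1\big)
\]
the \emph{watched set}.
To \emph{raise} $f$, we move the highest rank below the gap into the gap, and if there is no such rank, we subtract $2$ from all ranks.
With $g=g(f)$, the result $f\up$ thus arises in one of three ways:
\begin{center}
\begin{tabular}{lll}
\emph{promotion} & if $O(f)\neq\emptyset$: & rank $g-1$ becomes $g$;\\
\emph{lift} & if $O(f)=\emptyset$ and $g>1$: & rank $g-2$ becomes $g$;\\
\emph{reset} & if $O(f)=\emptyset$ and $g=1$: & all ranks decrease by $2$.
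\end{tabular}
\end{center}
In each case $f\up$ is almost tight, has the same domain as $f$, and orders the states in the same way.
A promotion makes the ranks of the watched states odd and increases $m$ by one.
Lifts and resets preserve $m$ and all parities, and a lift lowers the gap by $2$.

\begin{construction}
Let $\C=(\Sigma,Q',\{f_0\},\delta',F')$ be the \buchi\ automaton in which
\begin{itemize}
\item $Q'$ is the set of almost tight level rankings,
\item $f_0$ has domain $I$ and is constantly $0$,
\item $F'=\{f\in Q'\mid O(f)=\emptyset\}$, and
\item $\delta'(f,\sigma)$ consists of the rankings $h\cdot\sigma$ that have the same odd ranks as $h$, where $h=f\up$ if $f\in F'$, and $h\in\{f,f\up\}$ otherwise.
\end{itemize}
\end{construction}

A transition first raises the ranking, which is compulsory in final states and optional elsewhere.
It then reads the letter, and blocks if this would lose an odd rank.
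So $h\cdot\sigma$ is again almost tight, with the same gap as $h$.
Between promotions, the gap cycles through the odd numbers.
For $m=2$, for instance, the odd ranks are $\{1,3\}$, $\{1,5\}$, $\{3,5\}$, and then $\{1,3\}$ again, while the ranks $4$, $2$, and $0$ are watched in turn.

Consider a run $f_0,f_1,\ldots$ of $\C$ on $\alpha$, together with its choices $h_t\in\{f_t,f_t\up\}$, so that $f_{t+1}=h_t\cdot\alpha(t)$.
We have $\dom f_t=\delta\big(I,\alpha[0,t)\big)$.
As $m(f_t)\leq n$ never decreases, the run makes at most $n$ promotions.
Lifts and resets occur precisely in the final states.
Hence \emph{a run is accepting if and only if it raises infinitely often}.

\subsection{Correctness}

We first show that no word is accepted by both $\A$ and $\C$, and then that every word is accepted by one of them.

\begin{lemma}
\label{lem:sound}
If $\A$ accepts $\alpha$, then $\C$ rejects $\alpha$.
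\end{lemma}

\begin{proof}
Suppose that $\rho$ and $f_0,f_1,\ldots$ are accepting runs of $\A$ and $\C$ on $\alpha$, and consider only positions after all promotions.
There are infinitely many resets, because otherwise the gap would eventually never rise but be lowered by infinitely many lifts.

Let $r_t=f_t\big(\rho(t)\big)$, and let $k_t$ be the number of odd ranks of $f_t$ that are at most $r_t$.
Lifts and resets change neither this number nor the parity of the rank of $\rho$.
Reading a letter keeps the odd ranks and does not increase the rank of $\rho$.
Therefore $k_{t+1}\leq k_t$, and the inequality is strict if $r_t$ is odd and $r_{t+1}$ is even.
Such a change from odd to even can thus occur only finitely often.
Since $r_{t+1}$ is even whenever $\rho(t+1)\in F$, it follows that $r_t$ is even for almost all $t$.

But an even rank is unchanged by a lift and lowered by a reset.
So $r_t$ eventually never increases and yet decreases infinitely often, a contradiction.
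\end{proof}

For the converse, we let $\C$ raise whenever it can afford to.

\begin{lemma}
\label{lem:complete}
If $\A$ rejects $\alpha$, then $\C$ accepts $\alpha$.
\end{lemma}

\begin{proof}
Call $f\in Q'$ \emph{safe at $t$} if $f\cdot\alpha[t,t')$ has the same odd ranks as $f$ for all $t'\geq t$.
We claim that, if $f$ is safe at $t$ and $f\up$ is not, then
\begin{equation}
\label{eq:key}
O(f)\neq\emptyset\quad\text{and}\quad O(f\cdot w)\subseteq\delta_F\big(O(f),w\big)\quad\text{for some $w=\alpha[t,t')$ with $t'>t$.}
\end{equation}
By Lemma~\ref{lem:class}(1), whether an odd rank survives a word depends only on the set $C$ of states that hold it and the set $L$ of states below it.
Raising preserves the order, so the odd ranks that $f\up$ inherits from $f$ keep these two sets and survive.
The rank that is lost, on some $w=\alpha[t,t')$ with $t'>t$, must therefore stem from a promotion.
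For this rank, $C=O(f)\neq\emptyset$ and $L=\{q\mid f(q)<g(f)-1\}$, and its loss means that $\delta(C,w)\smallsetminus\delta(L,w)\subseteq\delta_F(C,w)$.
Since $f\cdot w$ has the same gap as $f$, the left side is $O(f\cdot w)$ by Lemma~\ref{lem:class}(2).
This proves the claim.

The ranking $f_0$ has no odd ranks, so it is safe at $0$.
Given $f_t$ safe at $t$, let $h_t=f_t\up$ if this is safe at $t$, and $h_t=f_t$ otherwise.
The second case arises only for $f_t\notin F'$, by~\eqref{eq:key}.
In both cases $h_t$ is safe at $t$, so $f_{t+1}=h_t\cdot\alpha(t)$ lies in $\delta'\big(f_t,\alpha(t)\big)$ and is safe at $t+1$.
We obtain a run of $\C$ on $\alpha$.

Suppose that this run never raises from some position $t_0$ on.
Then $f_{t'}=f_t\cdot\alpha[t,t')$ for $t'\geq t\geq t_0$, and \eqref{eq:key} applies to every $f_t$ with $t\geq t_0$.
This yields positions $t_0<t_1<\cdots$ with
\[
\emptyset\neq O(f_{t_{i+1}})\subseteq\delta_F\big(O(f_{t_i}),\alpha[t_i,t_{i+1})\big)\qquad\text{for all }i.
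\]
By K\"onig's lemma, there are states $q_i\in O(f_{t_i})$ such that, for every $i$, some path on $\alpha[t_i,t_{i+1})$ leads from $q_i$ to $q_{i+1}$ and passes $F$.
As $q_0\in\delta\big(I,\alpha[0,t_0)\big)$, these paths extend to an accepting run of $\A$ on $\alpha$, a contradiction.
So the run of $\C$ raises infinitely often and is accepting.
\end{proof}

\begin{corollary}
$\Lang(\C)=\Sigma^\omega\smallsetminus\Lang(\A)$.\qed
\end{corollary}

\subsection{Complexity}

To count the states, we fill the gap with the states that have no rank.

\begin{theorem}
\label{thm:main}
For every nondeterministic \buchi\ automaton $\A$ with $n$ states and $s$ letters, the complement automaton $\C$ has at most $\tight(n+1)$ states and at most two successors for each state and letter.
Its size is thus at most $3s\,\tight(n+1)$.
\end{theorem}

\begin{proof}
Take a new element $*\notin Q$.
Extend $f\in Q'$ to a total function on $Q\cup\{*\}$ by mapping every element outside $\dom f$, including $*$, to $g(f)$.
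The extension takes the values $1,3,\ldots,2m(f)+1$ and no larger one, so it is tight.
We recover $f$ by deleting all elements that have the same value as $*$.
Hence $|Q'|\leq\tight(n+1)$.
The only possible successors of $f$ on $\sigma$ are $f\cdot\sigma$ and $f\up\cdot\sigma$.
\end{proof}

Combining the theorem with Proposition~\ref{prop:lower} and the growth of $\tight(n)$ gives:

\begin{corollary}
For $n\geq2$, the number of states needed in the worst case to complement a \buchi\ automaton with $n$ states lies between $\tight(n-1)$ and $\tight(n+1)$.
These bounds differ by a factor in $O(n^2)$.\qed
\end{corollary}

\section{Discussion}

The states of Schewe's automaton are sets in its first phase, and in its second phase quadruples of a reachable set, a cut-point set, a tight ranking, and a rank under inspection.
All of this can be read off one almost tight ranking.
The reachable set is its domain, the cut-point set is the class below the gap, the inspected rank is given by the gap, and the first phase is the case $m(f)=0$.
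Tightness no longer needs a proof of its own, because odd ranks are created one at a time and only when they will last.
For the same reason there is no large guess between two phases, and so no second construction is needed to reduce the number of transitions.

Unlike the automaton of~\cite{FKWV13}, $\C$ is in general not deterministic in the limit, although no run makes more than $n$ promotions.
Our argument also leaves the quadratic factor between the upper and the lower bound open.

\appendix
\section{The Lower Bound}

The following proof of Proposition~\ref{prop:lower} is a variation on Yan's argument with full automata~\cite{Yan08}.
As in~\cite{SV14}, it uses one word for each object to be counted.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\A$ have a set $P$ of $n-1$ initial states and one further state $z$, which is the only final state.
Its letters are the binary relations on $P\cup\{z\}$, each acting as its own transition relation.
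For a tight $f:P\to\omega$ with largest value $r$, let $d=\{(p,q)\in P^2\mid f(p)\geq f(q)\}$ and
\[
a_e=d\cup\{(p,z)\mid f(p)\geq e\},\qquad
b_e=d\cup\{(z,q)\mid e\geq f(q)\},\qquad
c_f=\{(p,p)\mid f(p)\text{ odd}\},
\]
and let $u_f=a_0b_0a_2b_2\ldots a_{r-1}b_{r-1}$.
For $k\geq1$ and $p,q\in P$, there is a path from $p$ to $q$ on $u_f^k$ if and only if $f(p)\geq f(q)$.
There is one through $z$ if and only if $f(p)\geq e\geq f(q)$ for some even $e$.

Let $\B$ be a complement automaton with $N$ states.
Along a run of $\A$ on $(u_f^Nc_f)^\omega$, the value of $f$ on the states in $P$ stabilizes, and $c_f$ forces it to be odd.
The run then avoids $z$, so $\B$ accepts this word.
In an accepting run of $\B$, each block $u_f^N$ repeats a state at the boundaries of its factors $u_f$.
Choose a state $x_f$ that is repeated in infinitely many blocks.
It has a loop on some $u_f^{k_f}$ with $k_f\geq1$, is reachable on a word $y_f$, and has a loop through a final state on a word $v_f$, where $y_f,v_f\in\{u_f,c_f\}^*$.
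By adding the first loop, we may assume that $y_f$ ends with $u_f$ and that $v_f\in u_f\{u_f,c_f\}^*u_f$.

On these words, $\A$ can wait in any state with an odd value.
By waiting at value $r$, it reaches every $p\in P$ on $y_f$.
On $v_f$ it has a path from $p$ to $p$ if $f(p)$ is odd.
It also has a path from $p$ to $q$ through $z$ if $f(p)>f(q)$: move to a state with an odd value in $[f(q),f(p)]$, wait there, and move to $q$.
One of the two moves lowers the value and can therefore visit $z$.

Now let $f$ and $h$ be tight with $x_f=x_h$.
Then $\B$ accepts $y_f\big(v_f\,u_h^{k_h}\big)^\omega$, so $\A$ has no cycle from $P$ through $z$ on $v_f\,u_h^{k_h}$.
Hence $h(p)$ is odd whenever $f(p)$ is odd, and $h(p)>h(q)$ whenever $f(p)>f(q)$.
By symmetry, $f$ and $h$ have the same parities and induce the same order.
As both are tight, $f=h$.
Thus $N\geq\tight(n-1)$.
\end{proof}

\begin{thebibliography}{FKWV13}

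\bibitem[AU18]{AU18}
J.~D. Allred and U.~Ultes-Nitsche.
A simple and optimal complementation algorithm for \buchi\ automata.
In \emph{Proc.\ LICS}, pages 46--55, 2018.

\bibitem[B\"uc62]{Buc62}
J.~R. \buchi.
On a decision method in restricted second order arithmetic.
In \emph{Proc.\ Int.\ Congress on Logic, Methodology and Philosophy of Science 1960}, pages 1--11. Stanford University Press, 1962.

\bibitem[FKV06]{FKV06}
E.~Friedgut, O.~Kupferman, and M.~Y. Vardi.
\buchi\ complementation made tighter.
\emph{International Journal of Foundations of Computer Science}, 17(4), 2006.

\bibitem[FKWV13]{FKWV13}
S.~Fogarty, O.~Kupferman, T.~Wilke, and M.~Y. Vardi.
Unifying \buchi\ complementation constructions.
\emph{Logical Methods in Computer Science}, 9(1:13), 2013.

\bibitem[HL\v{S}22]{HLS22}
V.~Havlena, O.~Leng\'al, and B.~\v{S}mahl\'ikov\'a.
Complementing \buchi\ automata with Ranker.
Technical report, arXiv:2206.01946, 2022.

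\bibitem[Kla91]{Kla91}
N.~Klarlund.
Progress measures for complementation of $\omega$-automata with applications to temporal logic.
In \emph{Proc.\ FOCS}, pages 358--367, 1991.

\bibitem[KV01]{KV01}
O.~Kupferman and M.~Y. Vardi.
Weak alternating automata are not that weak.
\emph{ACM Transactions on Computational Logic}, 2(3):408--429, 2001.

\bibitem[MH84]{MH84}
S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theoretical Computer Science}, 32:321--330, 1984.

\bibitem[Mic88]{Mic88}
M.~Michel.
Complementation is more difficult with automata on infinite words.
Manuscript, CNET, Paris, 1988.

\bibitem[Saf88]{Saf88}
S.~Safra.
On the complexity of $\omega$-automata.
In \emph{Proc.\ FOCS}, pages 319--327, 1988.

\bibitem[Sch09]{Sch09}
S.~Schewe.
\buchi\ complementation made tight.
In \emph{Proc.\ STACS}, LIPIcs 3, pages 661--672, 2009.

\bibitem[SV14]{SV14}
S.~Schewe and T.~Varghese.
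Tight bounds for complementing parity automata.
arXiv:1406.1090, 2014.

\bibitem[SVW87]{SVW87}
A.~P. Sistla, M.~Y. Vardi, and P.~Wolper.
The complementation problem for \buchi\ automata with applications to temporal logic.
\emph{Theoretical Computer Science}, 49:217--237, 1987.

\bibitem[Yan08]{Yan08}
Q.~Yan.
Lower bounds for complementation of $\omega$-automata via the full automata technique.
\emph{Logical Methods in Computer Science}, 4(1), 2008.

\end{thebibliography}

\end{document}
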